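# Lyapunov Modes of Hard Disks in Containers of Arbitrary Shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the wave-like solutions of the tangent dynamics of a hard-disk gas in a large container. Starting from the Newtonian dynamics, we prove that their profiles solve a boundary-value problem of elasticity type, with free slip at the wall and with coefficients that depend only on the density. In rectangles this gives the transverse modes, the longitudinal–momentum pairs and the linear laws found numerically by Eckmann, Forster, Posch and Zabey. A curved wall couples the two families at leading order. We solve the circular container and find an anomalously slow mode in nearly circular ones. The proof needs a static mixing property, which is known at low density. The existence of wave-like solutions with nonzero growth rate is observed in simulations and is not proved here.

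## 1 Introduction

The smallest nonzero Lyapunov exponents of a hard-disk gas come in degenerate groups. The corresponding perturbations, the *Lyapunov modes*, are waves that fill the container [2]. Eckmann, Forster, Posch and Zabey [1] classified them in rectangular boxes, using simulations and symmetry. For each wave number $k$ they found

- divergence-free *transverse* (T) modes, with exponents $\pm c_Tk$;
- *LP pairs*, made of a gradient field and a modulation of the momenta, with exponents $\pm c_Lk$ and rotating at angular velocity $vk$.

The three constants appeared to depend on the density alone. Circular containers were left as an open question.

Earlier theories use random matrices [3] or kinetic equations with an assumption of molecular chaos [4, 5]. The closest is that of de Wijn and van Beijeren [5], who obtained in this way the form of the dispersion relation in a periodic box. Flat walls were studied numerically in [6], and descriptions of the modes of narrow channels, including field equations, were proposed in [7]. We know of no treatment of curved walls.

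Here we derive the classification without a kinetic approximation, and extend it to every smooth container. The tangent dynamics is the Euler–Lagrange equation of a quadratic form. In a container of size $L$, during a time $L$, a smooth perturbation gives this form a bulk contribution of order $L$. There are of order $L^2$ wall collisions, and each contributes a curvature of order $1/L$. The wall therefore matters as much as the bulk. We compute both limits.

The positivity of the bulk form is classical for hard disks [12]. Its limit is found with the correctors and oscillating test functions of homogenization theory, due to Kozlov, Papanicolaou, Varadhan, Murat and Tartar (see [13]). The locality estimate follows Sinai's cluster dynamics [14].

Our results concern solutions of the tangent dynamics, such as covariant Lyapunov vectors, on time intervals of order $L$. In simulations of rectangles, covariant vectors show the same wave patterns as the orthogonalized vectors of [1]; see [8].

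Section 2 states the results. Sections 3 and 4 derive the equation for the modes, and Sections 5 and 6 solve it. The probabilistic estimates are in the appendices.

## 2 Notation and summary of results

The disks have unit mass and diameter, and the temperature is 1. Their centers move in $L\Omega$ and are reflected specularly at its boundary. The set $\Omega$ is a rectangle, or a bounded smooth domain in the plane or in a rectangular torus. Periodic boxes and channels are included. On $\partial\Omega$, let $n$ be the outer normal, $s$ the arc length in the direction $n^\perp$, and $\kappa$ the curvature, positive for a circle. Here $\perp$ is rotation by $\pi/2$.

We use the grand-canonical measure with activity $\zeta$ and assume the following static property.

**(M)** There is a Gibbs state in the plane, invariant under isometries and ergodic under translations, such that for every closed disk $\Lambda\subset\Omega$ its restriction to $L\Lambda$ differs from that of the confined gas by $O(1/L)$ in total variation.

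Property (M) holds for $\zeta<e/\pi$. Indeed, in this range Michelen and Perkins [9] prove that changing the boundary condition at distance $r$ from a set of area $S$ changes the law in that set by at most $CSe^{-cr}$. We write $\rho$ for the density of the infinite gas. Its equilibrium dynamics exists by [10].

A *field* is a family of displacements $u_j(t)=\delta q_j(t)$, $0\le t\le L$, of class $H^1$ during flights and obeying $u^+=Ru^-$ at collisions. The reflection $R$ exchanges the normal components of two colliding disks, or reverses the normal component at the wall. Every solution of the tangent dynamics is a field.

A *profile* is a $C^1$ function $W=(U,\theta)$, with values in $\mathbb R^2\times\mathbb R$, defined near $\overline\Omega\times[0,1]$. Its variables are $x=q/L$ and $\tau=t/L$.

**Definition.** A sequence of fields, with $L\to\infty$, is *wave-like with profile $W$* if
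$$u_j(t)=U_L(q_j/L,t/L)+\theta_L(q_j/L,t/L)\,p_j+r_j(t),$$
where $W_L=(U_L,\theta_L)\to W$ in $C^1$ and, for some $\beta>0$,
$$\frac1{L^3}\sum_j\int_0^L|r_j|^2dt+\frac1{L^2}\sum_{\rm wall}\frac{|r^-|^2+|r^+|^2}{|p_n|}=O(L^{-\beta}).\tag{1}$$
The last sum runs over wall collisions, and $p_n=p\cdot n$.

Both terms in (1) are mean-square errors. The definition expresses the observation of [1] that modes are modulations of the zero modes. It says nothing about the shape of the modulation or its time dependence.

Put $\operatorname{curl}U=\partial_xU_y-\partial_yU_x$, $\operatorname{rot}\psi=(\partial_y\psi,-\partial_x\psi)$ and
$$|\operatorname{dev}U|^2=(\partial_xU_x-\partial_yU_y)^2+(\partial_xU_y+\partial_yU_x)^2 .$$
Section 3.3 defines positive constants $Z,A,B,c_T$ in terms of the infinite gas alone. The pressure is $\rho Z$, and $A>c_T$. Set
$$\begin{aligned}\mathcal A(W)=\int_0^1\!\!\int_\Omega\Big[&|\partial_\tau U|^2+2(\partial_\tau\theta)^2+2Z\big(\partial_\tau U\cdot\nabla\theta+\partial_\tau\theta\operatorname{div}U\big)\\&+2B^2|\nabla\theta|^2+(A^2-c_T^2)(\operatorname{div}U)^2+c_T^2|\operatorname{dev}U|^2\Big].\end{aligned}\tag{2}$$
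Let $I$ be the second variation of the action of the gas, given in (7) below.

**Theorem 1 (Mode Equation).** *Assume (M). There are sets of initial conditions $\mathcal G_L$, with probability tending to 1, such that the following holds along every sequence chosen from them.*

*(a) Profiles of wave-like fields satisfy $U\cdot n=0$. For every profile $W$ with this property,*
$$\inf\ \liminf_{L\to\infty}\frac{I(u,u)}{\rho L}=\mathcal A(W),$$
*where the infimum is over wave-like fields with profile $W$.*

*(b) The profile of every wave-like solution of the tangent dynamics is a critical point of $\mathcal A$. That is, it solves weakly*
$$\begin{aligned}\partial_\tau^2U+2Z\nabla\partial_\tau\theta+(A^2-c_T^2)\nabla\operatorname{div}U+c_T^2\Delta U&=0,\\ \partial_\tau^2\theta+Z\operatorname{div}\partial_\tau U+B^2\Delta\theta&=0,\end{aligned}\tag{3}$$
*with the boundary conditions*
$$U\cdot n=0,\qquad\partial_n\theta=0,\qquad\operatorname{curl}U=2\kappa\,U\cdot n^\perp .\tag{4}$$

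A *mode with exponent $z$* is a nonzero solution $e^{z\tau}w(x)$ of (3)–(4). In the original units it has growth rate $\operatorname{Re}z/L$ and angular frequency $\operatorname{Im}z/L$. For $z\ne0$ we call it T if $\theta=0$, which forces $\operatorname{div}U=0$. We call it LP if $\operatorname{curl}U=0$. Define
$$c_L=\tfrac12\sqrt{(A+B)^2-2Z^2},\qquad v=\tfrac12\sqrt{2Z^2-(A-B)^2},\qquad c_\pm=c_L\pm iv .$$
We shall see that $c_L$ is always real and that $v>0$ at low density. For the description of the modes we assume $c_L>0$ and $v>0$, as measured in [1].

**Theorem 2 (Rectangular Containers).** *With periodic, reflecting or mixed boundaries, the modes with $z\neq0$ are spanned by:*

1. *T modes $U=\operatorname{rot}\psi$, with $z=\pm c_Tk$, where $-\Delta\psi=k^2\psi$ and $\psi=0$ on reflecting sides;*
2. *LP modes $\theta=\phi$, $U\propto\nabla\phi$, with $z=(\pm c_L\pm iv)k$, where $-\Delta\phi=k^2\phi$ and $\partial_n\phi=0$ on reflecting sides.*

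*The constants do not depend on the aspect ratio or on the boundary type.*

This is the classification of [1]. It does not carry over to curved walls.

**Theorem 3 (Curved Containers).** *Let $\Omega$ be a smooth bounded plane domain and $z\ne0$.*

*(a) No T mode has a Dirichlet eigenfunction as its stream function. If $\kappa$ vanishes at some point, there is no T mode at all. An LP mode requires a Neumann eigenfunction that is constant on every curved arc of the wall.*

*(b) In the unit circle, put $k_0=z/c_T$, $k_\pm=z/c_\pm$ and*
$$f_i=J_m(k_i),\qquad g_i=k_iJ_m'(k_i),\qquad a_\pm=\frac{c_\pm^2}{A^2-c_\pm^2}.$$
*The exponents with angular number $\pm m$ are exactly the nonzero roots of*
$$(a_+-a_-)\,g_+g_-\,(k_0^2f_0+2g_0)=2m^2f_0\,(a_+f_+g_--a_-f_-g_+).\tag{5}$$
*For $m=0$ there are T modes with $J_2(k_0)=0$, and LP modes with $J_1(k_+)=0$ or $J_1(k_-)=0$. For each $m\ge1$ there are infinitely many modes, and none is T or LP.*

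*(c) In an ellipse with semi-axes $a\ne b$ close to 1, there is a real exponent with*
$$0<z\le\frac{2c_T\,|a^2-b^2|}{ab\sqrt{a^2+b^2}} .$$

## 3 Tangent-space dynamics

### 3.1 The second variation

A solution of the tangent dynamics has $\ddot u=0$ in flight. The linearized collision rules (see [11] for pairs) can be written
$$\dot u^+=R\big(\dot u^-+(b\cdot u^-)\,b\big),\qquad \dot u^+=R\Big(\dot u^--\frac{2\kappa}{L|p_n|}(p\wedge u^-)\,p^\perp\Big),\tag{6}$$
for a pair and for the wall respectively. Velocities here are incoming. For a pair $i,j$ with unit normal $\nu$ and relative velocity $g=p_i-p_j$, the vector $b$ is defined by
$$b\cdot u=|g\cdot\nu|^{-1/2}\,g\wedge(u_i-u_j).$$

Consider pairs $Y=(y,\eta)$, where $y_j(t)$ is a vector and $\eta$ is a number attached to each pair collision. Their scalar product is
$$(Y,Y')=\sum_j\int y_j\cdot y_j'\,dt+\sum_{\rm pairs}\eta\eta'.$$
The *strain* of a field is $Du=(\dot u,\,b\cdot u^-)$. The second variation is
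$$I(u,u')=(Du,Du')-\mathcal W(u,u'),\qquad\mathcal W(u,u')=\sum_{\rm wall}\frac{2\kappa\,(p\wedge u^-)(p\wedge u'^-)}{L|p_n|}.\tag{7}$$
If $u$ is a solution, then by (6) $I(\varphi,u)$ is the total change of $\sum_j\varphi_j\cdot\dot u_j$. Hence
$$I(\varphi,u)=0\quad\text{for every field $\varphi$ vanishing at }t=0,L.\tag{8}$$

We call $Y$ *balanced* if $y$ is constant on flights and $y^+=R(y^-+\eta b)$ at pair collisions. The same calculation gives
$$(Y,D\varphi)=0\tag{9}$$
for balanced $Y$ and every field $\varphi$ compactly supported away from the wall and the time endpoints.

### 3.2 Modulated zero modes

A modulation evaluated at the centers violates $u^+=Ru^-$, because colliding disks have different centers. We therefore evaluate it at auxiliary points.

**Lemma 1.** *There are points $X_j$, depending on the positions in a locally Lipschitz way and covariantly under isometries, with $X_i=X_j$ when disks $i$ and $j$ touch. All moments of $X_j-q_j$ and $\dot X_j$ are bounded per unit area, in the plane and uniformly in the container.*

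The proof is in Appendix A. For a profile $W$, set
$$u^W_j=U(X_j/L,t/L)+\theta(X_j/L,t/L)\,p_j .$$
At pair collisions this obeys the reflection rule, and $b\cdot u^W=0$. Write $G=\partial W$ for the $3\times3$ matrix of space and time derivatives. Then
$$L\,Du^W=F_G:=\Big((\partial_\tau+\dot X\cdot\nabla)U+p\,(\partial_\tau+\dot X\cdot\nabla)\theta,\ 0\Big).\tag{10}$$

### 3.3 The constants of the infinite gas

A quantity in the infinite gas is *stationary* if it depends on the trajectory covariantly under translations of space and time. We write $\langle\cdot\rangle$ for its mean per disk, taken per unit time for collision terms. Stationary pairs with $\langle|y|^2+\eta^2\rangle<\infty$ form a Hilbert space $\mathcal H$. For constant $G$ we have $F_G\in\mathcal H$. Also $\langle|b|^2\rangle<\infty$, since the collision rate contains the factor $|g\cdot\nu|$.

**Lemma 2.** *The balanced elements of $\mathcal H$ form the orthogonal complement of the strains $D\chi\in\mathcal H$ of bounded stationary fields. They are also orthogonal to $D\chi\in\mathcal H$ when only $\langle|\chi|^4\rangle<\infty$.*

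*Proof.* Let $Y$ be balanced. Apply (9) to $\psi(X_j/\ell,t/\ell)\chi_j$, with $\psi$ a smooth bump, and take the expectation. The main term is $\rho\ell^3\langle Y,D\chi\rangle\int\psi$. The other term is at most $C\ell^2\langle(1+|\dot X|)|y||\chi|\rangle$, which is finite by Lemma 1. Letting $\ell\to\infty$ gives orthogonality.

Conversely, let $Y$ be orthogonal to the strains of bounded fields. Test with time convolutions of smooth bumps against bounded stationary vectors, restricted so that the support stays inside a flight. This shows that $y$ is constant on flights.

Next take the collisions whose four adjacent flights last longer than $2\epsilon$. Prescribe there an arbitrary bounded stationary value $\chi^-$, put $\chi^+=R\chi^-$, and let $\chi$ decrease linearly to zero within time $\epsilon$. Orthogonality gives $\langle\chi^-\cdot(y^-+\eta b-Ry^+)\rangle=0$. Since $\chi^-$ and $\epsilon$ are arbitrary, $Y$ is balanced. ∎

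Let $Y_G$ be the projection of $F_G$ on the balanced subspace, and define
$$Q(G,G')=\langle Y_G,Y_{G'}\rangle=\langle Y_G,F_{G'}\rangle .$$
By Lemma 2,
$$Q(G)=Q(G,G)=\inf_{\chi\ \rm bounded}\|F_G+D\chi\|_{\mathcal H}^2 .\tag{11}$$
Isotropy allows us to define $Z$ by $\langle\dot X\otimes p\rangle=Z\,\mathrm{Id}$.

**Lemma 3.** *We have $Z>1$, and there are $B^2\ge Z^2/2$, $K\ge Z^2/2$ and $\mu\ge0$ such that*
$$\begin{aligned}Q={}&|\partial_\tau U|^2+2(\partial_\tau\theta)^2+2Z\big(\partial_\tau U\cdot\nabla\theta+\partial_\tau\theta\operatorname{div}U\big)+2B^2|\nabla\theta|^2\\&+K(\operatorname{div}U)^2+\mu|\operatorname{dev}U|^2+\tfrac Z2(\operatorname{curl}U)^2 .\end{aligned}\tag{12}$$

*Proof.* Under $O(2)$, the matrix $G$ splits into two vectors $\partial_\tau U,\nabla\theta$, two scalars $\partial_\tau\theta,\operatorname{div}U$, a pseudoscalar and a traceless symmetric tensor. Thus an invariant form contains only the terms shown.

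If $G$ contains only time derivatives, then $F_G=(\partial_\tau U+p\,\partial_\tau\theta,0)$ is balanced. So $Q(G,G')=\langle F_G,F_{G'}\rangle$ for every $G'$. This gives all terms containing $\partial_\tau$.

For the rotation $U=x^\perp$ we have $F_G=D(X^\perp)$. The field $q^\perp$ solves the tangent dynamics, so $D(q^\perp)=(p^\perp,-|g\cdot\nu|^{1/2})$ is balanced. The difference is the strain of the stationary field $(X-q)^\perp$. By Lemma 2, $Y_G=D(q^\perp)$, and
$$2+\langle|g\cdot\nu|\rangle=Q(G)=\langle p^\perp\cdot\dot X^\perp\rangle=2Z .$$
Since $\operatorname{curl}U=2$, this gives the last coefficient and $Z>1$. The other inequalities follow from $Q\ge0$. ∎

The remaining constants of Section 2 are
$$c_T^2=\mu+Z/2,\qquad A^2=K+\mu .$$
Hence $A^2-c_T^2\ge Z(Z-1)/2>0$. Also $A+B\ge\sqrt2Z$, so $c_L$ is real.

**Remark.** As $\zeta\to0$, we have $\dot X=p$ outside an event of probability $O(\zeta)$. Thus $Z\to1$, and the choice $\chi=0$ in (11) bounds $c_T^2,A^2,B^2$ above by quantities tending to $1,1,2$. With the lower bounds of Lemma 3, this gives $v>0$ at low density. These upper values correspond to $c_T=1$ and $c_\pm\approx0.978\pm0.676\,i$, the lowest kinetic approximation in [5].

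## 4 Derivation of the mode equation

### 4.1 Typical trajectories

We say that a density $f$ *averages to* $\bar f$ if the measures
$$\frac1{\rho L^3}\sum_j\int f_j(t)\,\delta_{(X_j/L,\,t/L)}\,dt$$
converge weakly to $\bar f\,dx\,d\tau$. For collision terms the integral is replaced by a sum. Put $t_*=L/\log^3L$.

**Lemma 4.** *Fix a countable family of integrable stationary densities, and a countable family of closed disks $\Lambda\subset\Omega$ whose interiors cover $\Omega$. The sets $\mathcal G_L$ can be chosen so that, for large $L$:*

*(i) $|p_j|\le\log L$, $|X_j-q_j|\le C\log L$ and $|\dot X_j|\le(\log L)^C$.*

*(ii) Every polynomial $f$ in $p$ and $\dot X$ averages to $\langle f\rangle$.*

*(iii) For each $\Lambda$ and $0\le m\le L/t_*+1$, there is an auxiliary trajectory of the infinite gas that coincides with the given one near $L\Lambda$ for $|t-mt_*|\le t_*$. Let $f^{(m)}$ be a density of the family, evaluated on this trajectory. For continuous $h$ supported in $[-1,1]$, the density $\sum_mh(t/t_*-m)f^{(m)}$ averages in $\Lambda$ to $\langle f\rangle\int h$.*

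*(iv) The measures $L^{-2}\sum_{\rm wall}2|p_n|\,\delta_{(q/L,t/L)}$ converge to $\rho Z\,ds\,d\tau$. Moreover,*
$$\sum_{\rm wall}\big(|p_n|^{-1}+T_c^{-1}\big)\le L^2\log^3L,$$
*where $T_c$ is the smaller of 1 and the duration of the outgoing flight.*

The proof is in Appendix B. We apply the lemma to the products of $Y_G$, $F_G$ and $D\chi$, where $G$ runs over the nine elementary matrices and $\chi$ over minimizing sequences in (11).

### 4.2 The wall

**Lemma 5.** *For wave-like fields $u,u'$ we have $U\cdot n=U'\cdot n=0$ and*
$$\frac{\mathcal W(u,u')}{\rho L}\to Z\int_0^1\!\!\oint\kappa\,U\cdot U'\,ds\,d\tau .$$
*The absolute values of the terms of $\mathcal W$ have sum $O(L)$.*

*Proof.* At a wall collision, $u^+=Ru^-$ and $p^+=Rp^-$ give
$$r^+-Rr^-=-2(U_L\cdot n)\,n .$$
By (1) and Lemma 4(i), $L^{-2}\sum|p_n|(U_L\cdot n)^2\to0$. Lemma 4(iv) then gives $U\cdot n=0$. Further,
$$p\wedge u^-=p_n\,U_L\cdot n^\perp+e,\qquad|e|\le2|p|\big(|r^-|+|r^+|\big),$$
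so $\sum e^2/|p_n|=o(L^2)$. Insert this in (7). The leading term is $L^{-1}\sum2|p_n|\kappa\,(U_L\cdot n^\perp)(U_L'\cdot n^\perp)$, whose asymptotics is given by Lemma 4(iv). The other terms are $o(L)$ by the Cauchy–Schwarz inequality. The same estimates hold with absolute values. ∎

### 4.3 The bulk

**Lemma 6.** *Let $\Phi=(V,\vartheta)$ be a profile with $V\cdot n=0$, and let $0<\epsilon<1$. There is a wave-like field $\varphi$ with profile $\Phi$ and $\|D\varphi\|^2\le CL$ with the following property. For every wave-like $u$ with profile $W$ and $\|Du\|^2=O(L)$ on the time support of $\varphi$,*
$$\limsup_{L\to\infty}\Big|\frac{(D\varphi,Du)}{\rho L}-\int_0^1\!\!\int_\Omega Q(\partial\Phi,\partial W)\Big|\le C'\epsilon .$$
*The constants depend only on $\Phi$, $W$ and the bound on $\|Du\|^2/L$. If $\Phi$ vanishes near $\tau=0,1$, so does $\varphi$.*

*Proof.* **Construction.** For each elementary matrix $G$, choose a bounded $\chi_G$ with
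$$\|F_G+D\chi_G-Y_G\|_{\mathcal H}\le\epsilon,$$
and a smooth function $\Phi_G$ uniformly within $\epsilon$ of the corresponding entry of $\partial\Phi$.

Choose finitely many smooth $\psi_\alpha\ge0$, supported in sets $\Lambda_\alpha\times(0,1)$, with $\psi=\sum\psi_\alpha\le1$ and $\int(1-\psi)^2\le\epsilon^2$. Let $h\ge0$ be smooth and supported in $(-1,1)$, with $\sum_mh(\cdot-m)=1$. For $a=(\alpha,m,G)$, put
$$\omega_{a,j}(t)=(\psi_\alpha\Phi_G)(X_j/L,t/L)\,h(t/t_*-m).$$
Let $\chi_a,Y_a$ be $\chi_G,Y_G$ evaluated on the auxiliary trajectory for $(\Lambda_\alpha,m)$.

The weight $\omega_a$ is continuous in time and equal for colliding disks. Hence multiplication by it preserves fields, and
$$D(\omega_a\chi)=\omega_aD\chi+(\dot\omega_a\chi,0),\qquad|\dot\omega_a|\le(\log L)^C/L .\tag{13}$$
Define
$$\varphi=u^\Phi+\frac1L\sum_a\omega_a\chi_a+\xi .$$
The term $\xi$ restores the reflection rule at the wall. After each wall collision it starts at $-2(V(X_j/L,t/L)\cdot n)\,n$ and decreases linearly to zero in time $T_c$. Since $V$ is tangent to the wall, Lemma 4(i) and (iv) give
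$$|\xi|\le C\frac{\log L}{L},\qquad\|D\xi\|^2\le C\log^5L .$$
Thus $\varphi$ is a field. Its remainder $r$ is uniformly $O(\log^2L/L)$, so it is wave-like.

**The strain of $\varphi$.** By (10) and (13), $LD\varphi-\sum_a\omega_aY_a$ equals
$$\Big(F_{\partial\Phi}-\psi\sum_G\Phi_GF_G\Big)+\sum_a\omega_a(F_G+D\chi_a-Y_a)+\sum_a(\dot\omega_a\chi_a,0)+LD\xi .$$
The first term has norm at most $C\epsilon L^{3/2}$ by Lemma 4(ii). So does the second, by Lemma 4(iii) and convexity, because the weights $\psi_\alpha h$ have sum at most 1. The last two terms have norm $o(L^{3/2})$. Therefore
$$\Big\|LD\varphi-\sum_a\omega_aY_a\Big\|\le(C\epsilon+o(1))L^{3/2}.\tag{14}$$
Applying Lemma 4(iii) to $|Y_G|^2$ now gives $\|D\varphi\|^2\le CL$.

**Pairing with $u$.** Put $\tilde r=u-u^{W_L}$. It obeys the reflection rule at pair collisions. By (1) and Lemma 4(i), $\sum_j\int|\tilde r_j|^2dt=O(L^{3-\beta})$, where we may take $\beta\le1$. Apply (9) to $\omega_a\tilde r$ on the auxiliary trajectory:
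$$(\omega_aY_a,D\tilde r)=-\sum_j\int\dot\omega_{a,j}\;y_{a,j}\cdot\tilde r_j\,dt .$$
The supports of the $\omega_a$ have bounded overlap. By (13), Lemma 4(iii) and the Cauchy–Schwarz inequality, the sum over $a$ is
$$O\big((\log L)^CL^{-1}\,L^{3/2}\,L^{(3-\beta)/2}\big)=o(L^2).$$
We may thus replace $Du$ by $Du^{W_L}=F_{\partial W_L}/L$. Since $\langle Y_G,F_{G'}\rangle=Q(G,G')$, Lemma 4(iii) gives
$$\frac1{\rho L^2}\sum_a(\omega_aY_a,Du)\to\int_0^1\!\!\int_\Omega\psi\sum_G\Phi_G\,Q(G,\partial W).$$
The limit is within $C'\epsilon$ of $\iint Q(\partial\Phi,\partial W)$. Together with (14), this proves the lemma. ∎

### 4.4 Proof of Theorem 1

For $U$ tangent to the wall,
$$\int_\Omega\big[(\operatorname{div}U)^2+(\operatorname{curl}U)^2-|\operatorname{dev}U|^2\big]=4\int_\Omega\det\nabla U=2\oint U\wedge\partial_sU=2\oint\kappa|U|^2 .$$
Multiplying by $Z/2$ and using (12), we obtain
$$\iint Q(\partial W)-Z\int\!\!\oint\kappa|U|^2=\mathcal A(W).\tag{15}$$
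The curl term cancels, because the same constant $Z$ governs rotations in the bulk and the force on the wall.

(a) Tangency is in Lemma 5. Take $\varphi$ from Lemma 6 with $\Phi=W$. Lemmas 5 and 6 with $u=\varphi$, and (15), give $I(\varphi,\varphi)/\rho L=\mathcal A(W)+O(\epsilon)+o(1)$.

For the lower bound it suffices to consider $u$ with $I(u,u)\le CL$. Then $\|Du\|^2=O(L)$ by Lemma 5. Apply Lemma 6 to the right side of
$$\|Du\|^2\ge2(D\varphi,Du)-\|D\varphi\|^2,$$
subtract the wall term, and let $\epsilon\to0$.

(b) Let $\gamma(\tau)$ be a smooth cutoff in $(0,1)$. Equation (8) with $\varphi=\gamma^2u$ gives
$$\|\gamma Du\|^2\le\frac CL\Big(\sum_j\int|u_j|^2dt\Big)^{1/2}\|\gamma Du\|+|\mathcal W(\gamma u,\gamma u)| .$$
The sum in parentheses is $O(L^3)$, and the last term is $O(L)$. Hence $\|\gamma Du\|^2=O(L)$.

Now let $\Phi$ be tangent to the wall and vanish near $\tau=0,1$. Insert the field of Lemma 6 in (8), and let $L\to\infty$ and then $\epsilon\to0$. Lemma 5 and the polarization of (15) give $\mathcal A(\Phi,W)=0$.

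The Euler–Lagrange equations of (2) are (3). The natural boundary conditions are $\partial_n\theta=0$ and vanishing tangential stress, $n^\perp\cdot\partial_nU+n\cdot\partial_sU=0$. Differentiating $U\cdot n=0$ gives $n\cdot\partial_sU=-\kappa\,U\cdot n^\perp$. Since $\operatorname{curl}U=n^\perp\cdot\partial_nU-n\cdot\partial_sU$, the last condition in (4) follows. ∎

## 5 Description of the modes

### 5.1 Vanishing exponents

Test a time-independent solution $w$ against $\gamma(\tau)w$. Since $A>c_T$, we find that $\theta$ is constant and that $U$ is a rigid motion tangent to the wall. For each such $w$, both $w$ and $\tau w$ are profiles of exact solutions of the tangent dynamics. This gives six zero modes in a periodic box, four in a channel or a circle, and two in a container with no continuous symmetry.

### 5.2 Rectangles: proof of Theorem 2

In a periodic box we use Fourier series. The transverse component of (3) gives $z^2=c_T^2k^2$. The other two components give
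$$(z^2-A^2k^2)(z^2-B^2k^2)+2Z^2z^2k^2=0.\tag{16}$$
Since $c_+c_-=AB$ and $c_+^2+c_-^2=A^2+B^2-2Z^2$, its roots are $\pm c_+k$ and $\pm c_-k$.

Across a reflecting side, extend the normal component of $U$ oddly, and the tangential component and $\theta$ evenly. This identifies weak solutions with the symmetric weak solutions in the doubled periodic box. The symmetry makes $\psi$ odd and $\phi$ even. Finally, the constants were defined without reference to $\Omega$. ∎

**Example.** In a periodic box, generic node numbers $(n_x,n_y)$ give four scalar functions. The positive growth rates therefore have multiplicities 4 (T) and 8 (LP), which are halved if $n_xn_y=0$. A reflecting box has one LP pair, and one T mode if $n_xn_y\ne0$. These are the multiplicities found in [1].

### 5.3 Dynamics of an LP pair

Write $U=\alpha_1(\tau)\nabla\phi/k$ and $\theta=\alpha_2(\tau)\phi/\sqrt2$. Substitution in (3) shows that the growing solutions obey
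$$\frac{d\alpha}{d\tau}=k\begin{pmatrix}\cos\Theta&-\sin\Theta\\ \sin\Theta&\cos\Theta\end{pmatrix}\begin{pmatrix}A&0\\0&B\end{pmatrix}\alpha,\qquad\sin\Theta=\frac{\sqrt2Z}{A+B},$$
with $0<\Theta<\pi/2$. The matrix product has eigenvalues $c_\pm$. The pair thus turns at mean angular velocity $vk$. Its rotation is exactly uniform only if $A=B$.

## 6 Influence of the shape of the container

We now prove Theorem 3.

### 6.1 Coupling at the wall

The spatial part of (2) is coercive modulo lower-order terms, by Korn's inequality. Modes are therefore smooth up to the boundary.

Let $z\ne0$, $d=\operatorname{div}U$ and $\psi=k_0^{-2}\operatorname{curl}U$. The curl of the first equation in (3) gives $(\Delta+k_0^2)\psi=0$. Its divergence and the second equation give
$$(A^2\Delta+z^2)d+2Zz\Delta\theta=0,\qquad(B^2\Delta+z^2)\theta+Zzd=0 .$$
By (16), this system can be diagonalized, with distinct eigenvalues $k_+^2$ and $k_-^2$ of $-\Delta$. The first equation in (3) also reads
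$$U=\operatorname{rot}\psi-z^{-2}\nabla(A^2d+2Zz\theta).$$
Hence every mode has a unique representation
$$\theta=\phi_++\phi_-,\qquad U=\operatorname{rot}\psi+\nabla P,\qquad P=\frac{2Z}z(a_+\phi_++a_-\phi_-),$$
with $(\Delta+k_\pm^2)\phi_\pm=0$. Conversely, any three such Helmholtz solutions give a solution of (3). The conditions (4) become
$$\partial_n(\phi_++\phi_-)=0,\qquad\partial_nP+\partial_s\psi=0,\qquad k_0^2\psi=2\kappa\,(\partial_sP-\partial_n\psi).\tag{17}$$
On a flat wall, $\psi=0$ and the two families separate. On a curved wall they are coupled.

For a T mode, $\phi_\pm=0$. Then $\psi$ is constant on each wall component, and $k_0^2\psi=-2\kappa\,\partial_n\psi$ there. If this constant is zero, both $\psi$ and $\partial_n\psi$ vanish on a curved arc, and unique continuation gives $\psi\equiv0$. The constant is zero if the stream function is a Dirichlet eigenfunction, or if $\kappa$ has a zero on that component.

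For an LP mode, $\psi=0$. Since $a_+\ne a_-$, (17) gives $\partial_n\phi_\pm=0$. The ratio $k_+^2/k_-^2=(c_-/c_+)^2$ is not a positive number, so at most one of $\phi_\pm$ is nonzero. For that one, (17) requires $\kappa\,\partial_s\phi=0$. This proves (a).

### 6.2 The circle

In polar coordinates $(r,\vartheta)$, the three Helmholtz solutions with angular number $m$ are $C_iJ_m(k_ir)e^{im\vartheta}$. Absorbing a factor $2Z/z$ into $C_\pm$, we can write (17) as
$$\begin{aligned}g_+C_++g_-C_-&=0,\\ a_+g_+C_++a_-g_-C_-+imf_0C_0&=0,\\ -2im\,(a_+f_+C_++a_-f_-C_-)+(k_0^2f_0+2g_0)\,C_0&=0.\end{aligned}$$
The determinant vanishes exactly when (5) holds. For $m=0$, use $g_\pm=-k_\pm J_1(k_\pm)$ and $k_0^2f_0+2g_0=-k_0^2J_2(k_0)$.

For $m\ge1$, a function of this form that is constant on the wall vanishes there. Section 6.1 then excludes T modes. It also excludes LP modes, since a Neumann eigenfunction cannot vanish on the wall.

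The determinant is $z^{3m}$ times an entire function of $z^2$ of order at most $1/2$. By the Bessel asymptotics, the left side of (5) dominates on the imaginary axis and grows exponentially. The entire function is thus not a polynomial, and Hadamard's theorem gives infinitely many zeros. This proves (b).

**Example.** In a circle of radius $L$, the first growing axisymmetric T mode has rate $5.136\,c_T/L$. The rule valid in rectangles would predict $2.405\,c_T/L$, from the first zero of $J_0$. The first growing axisymmetric LP pair has complex rate $3.832\,(c_L\pm iv)/L$.

### 6.3 Nearly circular containers

Let $k_1^2$ be the first positive Neumann eigenvalue, and take $0\le z<Bk_1$. For tangent $U$ the divergence $d$ has mean zero. The second equation in (3) is then solved by $\theta=Zz(-B^2\Delta-z^2)^{-1}d$, with Neumann conditions. The first equation says that $U$ lies in the kernel of the symmetric form
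$$E_z(U)=\int_\Omega\Big[(A^2-c_T^2)d^2+c_T^2|\operatorname{dev}U|^2-z^2|U|^2+2Z^2z^2\,d\,(-B^2\Delta-z^2)^{-1}d\Big]$$
on tangent $H^1$ fields.

By Korn's inequality this form has discrete spectrum, and its lowest eigenvalue is continuous in $z$. That eigenvalue is positive at $z=0$, because no nonzero rigid motion is tangent to a noncircular ellipse (compare [15]).

The field $U=(-ay/b,\ bx/a)$ is tangent and divergence-free. It has $|\operatorname{dev}U|^2=(a^2-b^2)^2/(ab)^2$ and mean square $(a^2+b^2)/4$. Hence $E_{z_0}(U)=0$, where $z_0$ is the bound stated in (c). For $a,b$ close to 1 we have $z_0<Bk_1$, so the lowest eigenvalue vanishes somewhere in $(0,z_0]$. This proves (c). ∎

## 7 Conclusions

Wave-like Lyapunov modes are governed by one quadratic functional, the same for all containers. Its transverse and longitudinal solutions separate in rectangles because the walls are flat. In other containers the coupling is fixed by the curvature and by bulk constants.

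These predictions can be tested with existing measurements as input. Up to their order, $A$ and $B$ are
$$\sqrt{c_L^2+Z^2/2}\ \pm\ \sqrt{Z^2/2-v^2},$$
so (5) contains no further continuous parameter.

Several questions remain open. We have not shown that every mode is realized by an exact solution of the tangent dynamics, or that every slowly growing solution is wave-like. Identifying our growth rates with infinite-time exponents also requires control of the rare atypical time intervals. Finally, the strict inequality $c_L>0$ is unproved, as is property (M) in the dense fluid.

## Appendix A: Clusters and finite speed of propagation

The $l$-point correlation functions are bounded by $\zeta^l$ times a Maxwellian. Mean collision rates are integrals of these functions over contact configurations, with weight $|g\cdot\nu|$ or $|p_n|$.

Join two disks if their gap is at most $\gamma$, and call the components $\gamma$-clusters. Fix $\delta>0$ with $\zeta\pi((1+4\delta)^2-1)\le e^{-1}$. The mean number, per unit area, of self-avoiding chains of $l$ links with gaps at most $4\delta$ is then at most $\zeta e^{-l}$. Thus cluster diameters have exponential tails. By the hard-core condition, cluster sizes have all moments.

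**Proof of Lemma 1.** Let $X_j^\gamma$ be the barycenter of the $\gamma$-cluster of $j$, and set
$$X_j=\frac1\delta\int_0^\delta X_j^\gamma\,d\gamma .$$
Touching disks have the same $X$. Suppose the $2\delta$-cluster of $j$ has $N_j$ members. Then $|X_j-q_j|\le CN_j$. Moving the centers by a small amount $\epsilon$ changes the $\gamma$-cluster only when $\gamma$ is within $2\epsilon$ of one of at most $N_j^2$ gaps. So $X_j$ is locally Lipschitz, and $|\dot X_j|\le CN_j^3\max|p_i|$, with the maximum over that cluster. The moment bounds follow. On a torus we set $X=q$ if a cluster winds around it; this event is excluded from $\mathcal G_L$ below. ∎

Consider a region of area $O(L^2)$ during a time $O(L)$. The mean number of speeds above $\log L$ that are present initially, enter the region, or arise in collisions is $O(L^3e^{-(\log L)^2/4})$. Divide time into steps of length $\delta/\log L$. A union bound then shows that, with probability $1-O(1/L)$, no disk moves more than $\delta$ in a step, and all $4\delta$-clusters at the start of a step have diameter at most $C\log L$. This gives Lemma 4(i).

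These clusters evolve in isolation during a step. If two gases with these properties agree in a disk-shaped region, its radius therefore shrinks by at most $C\log L$ per step, in either time direction. During the time $t_*$ it shrinks by $O(L/\log L)=o(L)$.

## Appendix B: Averages in the bulk and at the wall

We prove the remaining statements of Lemma 4 in probability. Countably many test functions suffice, so a diagonal choice then produces the sets $\mathcal G_L$.

**Bulk.** For each $\Lambda$ and $m$, use (M) to couple the gas at time $mt_*$ with an infinite gas, on a slightly larger disk. There are $O(\log^3L)$ values of $m$. By Appendix A, all the required trajectories coincide with probability tending to 1.

Take the sum of an integrable stationary density over a unit time interval, weighted by a continuous function of $q/L$ and divided by $\rho L^2$. By the spatial ergodic theorem, it converges in $L^1$ to the corresponding integral of its mean. By time invariance, the $L^1$ error is the same for every interval. Averaging over intervals with the slowly varying weights gives (iii). No ergodicity in time is needed.

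This also gives (ii) away from the wall. By Lemma 1, a layer of width $\epsilon L$ along the wall contributes $O(\epsilon)$ in the mean.

**Wall force.** For a smooth vector field $V(x,\tau)$, consider $\sum_jp_j\cdot V(X_j/L,t/L)$. It has mean zero and variance $O(L^2)$, and it does not jump at pair collisions. Integrating its change over $[0,L]$ gives
$$\sum_{\rm wall}2|p_n|\,V\cdot n=\frac1L\sum_j\int p_j\cdot(\partial_\tau+\dot X_j\cdot\nabla)V\,dt+o(L^2).$$
By (ii), the right side divided by $L^2$ converges to
$$\rho Z\iint\operatorname{div}V=\rho Z\int\!\!\oint V\cdot n .$$
This proves the first part of (iv), and shows that $\rho Z$ is the pressure.

**Short flights.** The collision-rate formula gives $\mathbb E\sum_{\rm wall}|p_n|^{-1}\le CL^2$. At a wall collision, let $d_c$ be the minimum of 1, the gap to the nearest disk, and the length of the outgoing chord. By (i), $T_c\ge d_c/(2\log L)$.

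For $\gamma<1$, the mean number of wall collisions with $d_c<\gamma$ is at most $CL^2\gamma$. For the gap, this follows from the bound on the two-point function. A chord shorter than $\gamma$ requires $|p_n|\le C\gamma|p|/L$, or a collision within $\gamma$ of a corner.

Hence all $d_c$ exceed $L^{-3}$ with probability $1-O(1/L)$, and
$$\mathbb E\sum_{d_c>L^{-3}}d_c^{-1}\le CL^2\log L .$$
Markov's inequality completes the proof of (iv). ∎
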